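# Persistent currents beyond Hartree-Fock: exact enhancement by the spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The disorder-averaged second harmonic of the persistent current is calculated on cylinders of circumference $L$, in any dimension $d\ge2$, with no approximation on the interaction. At half filling, at temperature $T>0$, and for hopping $t$ below a threshold independent of $L$, we prove that the harmonic is *diamagnetic* and decays as $[t^2(\Lambda+O(t))]^L$, where $\Lambda$ is the norm of an explicit one-site operator. In the Hubbard model with repulsion $U$ below the disorder width $W$, the ratio of $\Lambda$ to its free value tends at low temperature to the universal number $1/\ln2$. For spinless fermions with repulsion $V$ on disjoint nearest-neighbor bonds, it tends to $1-V/W$. The Hubbard current is thus *enhanced*, and the spinless current *suppressed*, by factors exponential in $L$. The results hold both for cylinders coupled to a reservoir and for isolated ones.

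---

Arrays of mesoscopic metal rings carry an average persistent current whose period is half a flux quantum [1,2]. Such currents had been predicted [3], but the measured signal is large, and in gold and silver it is diamagnetic [2]. Free electrons at fixed particle number give a small paramagnetic current [4]. A repulsive interaction gives a larger one, which is again paramagnetic, both at first order [5] and after summation of the Cooper ladder (see Ref. [6]). In one dimension the spin is known to matter: a Hubbard repulsion can increase the current of a disordered ring [7], and at strong coupling the sign and period of the current depend on temperature [8].

In higher dimensions the evidence comes from approximations and small clusters. Bouzerar and Poilblanc [9] applied the self-consistent Hartree-Fock method to cylinders of up to $10\times10$ sites. They found that the averaged second harmonic is reduced for spinless fermions and increased in the Hubbard model, the increase growing with size. They related both trends to the spatial fluctuations of the density. Exact diagonalization and variational Monte Carlo later supported a delocalizing effect of moderate $U$ [10]. Henseler, Kroha and Shapiro [11] explained this effect by replacing the interaction with the shifted site energies of the atomic limit, and their approximate picture is the closest antecedent of our mechanism. To our knowledge, no enhancement that grows with the size has been established for the full many-body problem in $d\ge2$.

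Here we establish one, and determine its rate and the sign of the current. Our expansion parameter is the hopping, so the interaction and the disorder may have any strength. The price is that $t$ must be small compared with $T$. The zero-temperature diffusive regime of Ref. [9] is not covered.

After stating the results we proceed in three steps. We first evaluate $\Lambda$ for spinless fermions and for the Hubbard model. We then compare it with the density fluctuations. Finally we prove that $\Lambda$ governs the size dependence of the exact current.

The sites are $i=(x,y)$, with $x\in\mathbb Z/L\mathbb Z$, $y\in\{1,\dots,L\}^{d-1}$ and $L$ even. A *slice* of fixed $x$ has $M=L^{d-1}$ sites, and the cylinder has $S=L^d$. The Hamiltonian is

$$
H=-t\sum_{\langle ij\rangle,\alpha}\big(e^{i\theta_{ij}}c^\dagger_{i\alpha}c_{j\alpha}+\text{h.c.}\big)+\sum_{\rm cells}h . \tag{1}
$$

A hop from $x$ to $x+1$ carries the phase $\varphi/L$, where $\varphi=2\pi\Phi$ and $\Phi$ is the flux in units of the flux quantum. Transverse hops carry no phase. Each *cell* contains two orbitals, with

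$$
h=w_1(n_1-\tfrac12)+w_2(n_2-\tfrac12)+u\,(n_1-\tfrac12)(n_2-\tfrac12). \tag{2}
$$

The site energies are independent and uniform in $[-W/2,W/2]$. Equation (2) includes the chemical potential of half filling, and it describes two models.

- In the *Hubbard model* a cell is a site, its orbitals are the two spin states $\alpha$, $w_1=w_2=w$, and $u=U$.
- In the *spinless model* each slice is tiled by nearest-neighbor pairs along one transverse axis. A cell is such a pair, $w_1$ and $w_2$ are independent, and $u=V$. Unlike in Ref. [9], the repulsion acts only on these bonds.

Let $\beta=1/T$, let $Z_N(\varphi)$ be the $N$-particle partition function, and let $Z=\sum_NZ_N$. An *open* cylinder carries the current $I=T\partial_\Phi\ln Z$. An *isolated* cylinder is equilibrated with the reservoir at zero flux and then keeps its particle number, so that

$$
I=\sum_Np_N\,T\partial_\Phi\ln Z_N,\qquad p_N=Z_N(0)/Z(0).
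$$

Write $I=\sum_mI_m\sin m\varphi$. We denote the coefficient of $e^{im\varphi}$ in a function $f$ by $[f]_m$, and the disorder average by a bar. Then $I_2=-8\pi T[\ln Z]_2$ for an open cylinder, and $I_2=-8\pi T\sum_Np_N[\ln Z_N]_2$ for an isolated one. A negative $I_2$ is diamagnetic.

To define $\Lambda$, consider a *block* of $\ell$ consecutive slices with free ends. Let $\xi=(\tau,y,\alpha)$, with imaginary time $\tau\in[0,\beta]$. The time-ordered propagators from the first slice to the last are

$$
\begin{aligned}
G_\ell(\xi;\xi')&=\langle\mathcal T\,c_\ell(\xi)\,c_1^\dagger(\xi')\rangle,\\
F_\ell(\xi_1,\xi_2;\xi_1',\xi_2')&=\tfrac12\langle\mathcal T\,c_\ell(\xi_1)c_\ell(\xi_2)\,c_1^\dagger(\xi_2')c_1^\dagger(\xi_1')\rangle .
\end{aligned}\tag{3}
$$

We regard them as integral operators on square-integrable functions. Let $K^0$ be $\overline{F_1}$ at $t=0$. It does not move particles between sites. It therefore splits into copies of an operator $A$, acting on two particles at the same site, and an operator $A'$, acting on two particles at different sites. We set

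$$
\Lambda=\|A\|,\qquad \lambda_0=\overline{\frac1{\pi^2T^2+w^2}}=\frac{2}{\pi WT}\arctan\frac{W}{2\pi T}. \tag{4}
$$

The number $\lambda_0$ is the value of $\Lambda$ without interaction. Our results are the following.

**(A)** *Fix $d$ and $W,T>0$. Take either the Hubbard model with any $U>0$, or the spinless model with $0<V<W$ and $T$ below a threshold depending on $V$ and $W$. There are constants $C,t_0>0$ such that, for $0<t<t_0$ and all even $L\ge L_0(t)$, both open and isolated cylinders satisfy*

$$
\big[t^2(\Lambda-Ct)\big]^L\ \le\ -\overline{I_2}/T\ \le\ \big[t^2(\Lambda+Ct)\big]^L . \tag{5}
$$

*Without interaction, for every $\eta>0$, $t<t_0(\eta)$ and $L$ large,*

$$
|\overline{I_2}|/T\le\big[t^2(\lambda_0+\eta)\big]^L . \tag{6}
$$

**(B)** *For fixed $0<U<W$ and $0<V<W$,*

$$
\lim_{T\to0}\frac{\Lambda}{\lambda_0}=
\begin{cases}1-V/W&\text{(spinless)},\\ 1/\ln2=1.4427\ldots&\text{(Hubbard)}.\end{cases} \tag{7}
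$$

*In the Hubbard model one also has $\Lambda>\lambda_0$ at every $T$, for all sufficiently small $U>0$.*

In particular, fix $0<U<W$ and any $\gamma<1/\ln2$. Choosing $T$ small, then $t$ small, we obtain for all large even $L$

$$
|\overline{I_2}(U)|\ \ge\ \gamma^L\,|\overline{I_2}(0)| . \tag{8}
$$

In the same sense, raising the spinless repulsion from $V_1>0$ to $V_2<W$ multiplies the current by $[(W-V_2)/(W-V_1)]^L$, up to an arbitrarily small error in the base.

We begin with a single cell. Since $n_2$ commutes with $h$ and $c_1$, the correlators of orbital 1 are mixtures of those of a free level. The level is $e_k=w_1+u(k-\frac12)$, and its weight $q_k$ is the thermal probability that $n_2=k$, for $k=0,1$. At a fermionic Matsubara frequency $\omega$, the propagator is thus $G(\omega)=\sum_kq_k/(e_k-i\omega)$. For two particles in the same orbital, $A$ is diagonal in frequency, with eigenvalues

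$$
\overline{\sum_k\frac{q_k}{(e_k-i\omega)(e_k-i\omega')}},\qquad\omega\ne\omega' .
$$

The largest modulus is reached at $\omega=-\omega'=\pi T$ and equals

$$
\lambda=\overline{\sum_k\frac{q_k}{\pi^2T^2+e_k^2}} . \tag{9}
$$

For $u\ne0$, strict convexity of $|\cdot|^2$ gives

$$
\lambda':=\max_\omega\overline{|G(\omega)|^2}<\lambda\le\Lambda. \tag{10}
$$

For two particles in different cells, $A'$ acts as $\overline G\otimes\overline G$ and has norm at most $\lambda'$. The proof of (5) will need the inequality

$$
\Lambda>\Lambda':=\max(\lambda',\|A'\|). \tag{11}
$$

In the Hubbard model, different sites are different cells, so (11) already follows from (10).

For spinless fermions $\Lambda=\lambda$. In the term $k=0$ of (9), put $w_1=V/2+Tv$. As $T\to0$, the weight $q_0$ tends to 1 if $w_2>V/2$ and to 0 if $w_2<V/2$. The term $k=1$ is equal to this one by particle-hole symmetry. Since $\int dv/(\pi^2+v^2)=1$, dominated convergence gives $WT\lambda\to1-V/W$. As $WT\lambda_0\to1$, this is the first line of (7).

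To obtain (11) for this model, we must bound $A'$ for two particles on the two sites of one cell. Before averaging, its kernel is

$$
\mathcal K(\tau_1,\tau_2;\tau_1',\tau_2')=\langle\mathcal T c_1(\tau_1)c_2(\tau_2)c_2^\dagger(\tau_2')c_1^\dagger(\tau_1')\rangle ,
\qquad |\mathcal K|=z^{-1}e^{-\int_0^\beta h\,d\tau}. \tag{12}
$$

Here the subscripts label orbitals and $z$ is the partition function of the cell. The energy $h$ is evaluated on the history in which orbital $a$ is filled along the arc of the time circle from $\tau_a'$ to $\tau_a$.

Let $\Delta\le\Delta'$ be the first two excitation energies of the cell. Let $u_a$ be the time during which $n_a$ differs from its ground-state value. The cell is excited for a time at least $\max(u_1,u_2)$. It is outside its two lowest states for a time at least $|v|$, where $v$ is $u_1$, $u_2$ or $u_1-u_2$, according to which state is the first excited one. The geometric mean of the two resulting bounds is

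$$
|\mathcal K|\le e^{-\Delta\max(u_1,u_2)/2-\Delta'|v|/2}.
$$

Integration over either the primed or the unprimed times is integration over $u_1,u_2$. The Schur test, which bounds a norm by the row and column integrals, therefore gives

$$
T\|\mathcal K\|\le C\min(1,T/\Delta)/\Delta' .
$$

Three states can be degenerate only at isolated points of the $(w_1,w_2)$ plane, and $\Delta'$ vanishes at most linearly there. So $1/\Delta'$ is integrable, and $T\,\overline{\|\mathcal K\|}\to0$ by dominated convergence. Since $T\lambda$ has a positive limit, (11) holds at low $T$.

The Hubbard model behaves differently, because the two orbitals have the same energy. Put $w=U/2+Tv$. The empty state now competes with two singly occupied states, and

$$
q_0\to\frac{1+e^{-v}}{1+2e^{-v}}=\frac12+\frac12\,\frac1{1+2e^{-v}} .
$$

Integrating $[(1+\zeta e^{-v})(v-i\pi)]^{-1}$ around the strip $0\le\operatorname{Im}v\le2\pi$ gives the classical identity

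$$
\int_{-\infty}^{\infty}\frac{dv}{(1+\zeta e^{-v})(\pi^2+v^2)}=\frac1{\ln\zeta}-\frac1{\zeta-1},\qquad\zeta>0,\ \zeta\neq1. \tag{13}
$$

Each term of $WT\lambda$ therefore tends to $1/(2\ln2)$, and $\lambda/\lambda_0\to1/\ln2$.

The number $\lambda$ is the norm of $A$ in the spin-triplet sector. We must check that the singlet sector does not change the limit. On the domain $\tau_1<\tau_2$, $\tau_1'<\tau_2'$, the triplet and singlet kernels are the averages of

$$
\mathcal K(\tau_1,\tau_2;\tau_1',\tau_2')\mp\mathcal K(\tau_1,\tau_2;\tau_2',\tau_1').
$$

The triplet kernel is a mixture of $2\times2$ determinants of free propagators. As with the Karlin-McGregor determinants [12], direct evaluation shows that it is nonnegative, and that it vanishes unless creation and annihilation times alternate.

When these times alternate, the triplet kernel is the sum of the weights of two histories. In one the charge oscillates between 0 and 1, and in the other between 1 and 2. By (12), these weights are the moduli of the two terms above. The alternating part of the singlet kernel is thus dominated by the triplet kernel, and has norm at most $\lambda$.

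In the remaining histories the charge runs through $0,1,2,1$. Let $a$ and $b$ be the times spent at charges 0 and 2. Up to finitely many choices, they parametrize either pair of times when the other pair is fixed. The weight is

$$
\frac{e^{-(U/2-w)a-(U/2+w)b}}{2+e^{-\beta(U/2-w)}+e^{-\beta(U/2+w)}} .
$$

Its integral over $a,b$ is at most $(2/U)\min\big(\beta,\,\big||w|-U/2\big|^{-1}\big)$, whose disorder average is $O(\ln\beta)$. Hence $\lambda\le\Lambda\le\lambda+O(\ln\beta)$, which proves the second line of (7). Finally, (9) gives

$$
\partial_U\lambda\big|_{U=0}=\overline{\frac{w\tanh(w/2T)}{(\pi^2T^2+w^2)^2}}>0,
$$

and this completes the proof of (B).

The enhancement grows with the spin degeneracy. For $\nu\ge2$ components, take $h=w(n-\nu/2)+\frac U2(n-\nu/2)^2$ with $0<(\nu-1)U<W$. Equations (9)–(11) and the proof of (A) are unchanged, with $k=0,\dots,\nu-1$ and $e_k=w+U(k-\frac{\nu-1}2)$. At $e_k=Tv$ one finds $q_k\to b_k+(a_k-b_k)/(1+e^{-v}a_k/b_k)$, where $a_k=1-k/\nu$ and $b_k=(k+1)/\nu$. Equation (13) then yields

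$$
\liminf_{T\to0}\frac{\Lambda}{\lambda_0}\ \ge\ \sum_{k=0}^{\nu-1}\frac{a_k-b_k}{\ln(a_k/b_k)}\ \ge\ \sqrt\nu . \tag{14}
$$

A term with $a_k=b_k$ is read as $a_k$. The last inequality holds because a logarithmic mean is at least the geometric mean, and $a_kb_k\ge1/\nu$.

We can now test the proposed link with the density fluctuations [9]. Let $\delta\rho^2$ be the disorder variance of the thermal density on a site. At $t=0$ and $T\to0$, a Hubbard site is singly occupied exactly when $|w|<U/2$, so $\delta\rho^2\to1-U/W$. A spinless site is either full or empty, so $\delta\rho^2\to1/4$ for all $V$. By the expansion given below, the hopping adds corrections $O(t)$.

In the Hubbard model, a smoother density does therefore accompany a larger current. However, the variance does not determine the rate. It falls linearly with $U$ while the limit (7) stays constant, and it is independent of $V$ while the limit (7) falls.

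The controlling quantity is (9), which measures the density of addition energies $e_k$ near the Fermi level. A repulsion between levels with independent energies depletes this density, as in the Coulomb gap [13]. A repulsion between spin partners brings two charge transitions per site to the Fermi level, each with weight $1/(2\ln2)>1/2$.

It remains to derive the size dependence (A). We decompose the winding processes into irreducible pieces, following the Ornstein-Zernike strategy of classical statistical mechanics [14]. The additional points are the subtraction that comes from averaging $\ln Z$, and a symmetry that fixes the sign. From now on $C$ and $c$ denote positive constants independent of $L$, $\ell$, $t$ and the disorder realization.

We first need bounds that are uniform in the volume. Give each directed bond its own complex amplitude, of modulus at most $r$, and insert $e^{sN}$ in all traces, with $|s|\le s_0$. For small $s_0$, the cell partition functions $z(s)$ are bounded away from zero. Expand $e^{-\beta H}$ in the hopping, as in Ref. [15]. The hops join cells into connected sets, called polymers, and $Z/\prod z$ is the partition function of a gas of disjoint polymers.

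The terms with $n$ hops inside a set $D$ of cells total at most $C^{|D|}(Cr|D|)^n/n!$. Touching every cell of $D$ requires $n\ge|D|/2$. The weight of $D$, connected or not, is thus at most $(C\sqrt r)^{|D|}$.

We use the Kotecký-Preiss theorem [16] in the following form. Suppose connected polymers on a graph of bounded degree have weights at most $\epsilon^{|D|}$, with $\epsilon$ small enough. Then the logarithm of their partition function is an absolutely convergent sum over clusters, and the clusters meeting a given cell total at most 1 in modulus. We fix $r$ small enough for this to apply. Then $\ln Z$ is analytic in the amplitudes and in $s$, and

$$
\Big|\ln Z-\sum\ln z(s)\Big|\le CS. \tag{15}
$$

The left side vanishes at zero hopping, so by the Schwarz lemma it is $O(tS)$ at the physical amplitudes. Put $X_m(s)=[\ln Z]_m$, which is even in $m$ by time reversal. Shifting $\varphi$ into the complex plane gives

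$$
|X_m(s)|\le\varepsilon^{|m|}\quad(m\neq0),\qquad\varepsilon=CS\,(t/r)^L. \tag{16}
$$

A correlator is a sum over the polymers $D$ that contain the inserted operators, times a ratio of polymer partition functions of modulus at most $\prod e^{|D|}$. Each such polymer has weight at most $C(C\sqrt r)^{|D|-1}$. By number conservation, it contains as many inserted $c$ as $c^\dagger$. Consequently $|G_\ell|\le Ce^{-|y-y'|}$, and $|F_\ell|$ is bounded by a product of two such factors plus the exchanged product. It follows that $F_\ell$ and $G_\ell\otimes G_\ell$ are analytic, with operator norm at most $C$ and Hilbert-Schmidt norm at most $CM$.

Next we isolate the second harmonic. Keep the transverse amplitudes equal to $t$. Call $a_x$ and $b_x$ the forward and backward amplitudes across the cut between slices $x$ and $x+1$, and expand $\ln Z$ in monomials $\prod_xa_x^{m_x}b_x^{m_x'}$. Number conservation forces $m_x-m_x'=m$ to be independent of $x$, and the monomial contributes to $X_m$.

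For $m=2$, call a cut *minimal* if $m_x'=0$. A nonminimal cut has degree at least 4. Cauchy's estimate bounds the coefficient of a monomial of degree $n$ by $CSr^{-n}$, so summing over the degrees of a nonminimal cut gives a factor at most $2(t/r)^4$. The monomials with fewer than two minimal cuts thus total at most $CSL(Ct)^{4L-2}$.

Now fix a set $Y$ of $n\ge2$ cuts, which divides the cylinder into blocks of lengths $\ell_1,\dots,\ell_n$. Set $b_x=0$ on $Y$, and expand in the $a_x$ with $x\in Y$. By number conservation in each block, they enter only through $a_Y=\prod_{x\in Y}a_x$. The expectation factorizes over the decoupled blocks, giving

$$
\frac Z{Z_{\rm blocks}}=1-a_Y\operatorname{Tr}(G_{\ell_n}\cdots G_{\ell_1})+a_Y^2\operatorname{Tr}(F_{\ell_n}\cdots F_{\ell_1})+O(a_Y^3). \tag{17}
$$

The minus sign is that of a fermion loop. In the next term the operators move in pairs, so no sign appears, and the $1/2!$ from each cut is the factor $\frac12$ in (3). The coefficient of $a_Y^2$ in $\ln Z$ is therefore

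$$
\operatorname{Tr}\prod_jF_{\ell_j}-\tfrac12\operatorname{Tr}\prod_j(G_{\ell_j}\otimes G_{\ell_j}). \tag{18}
$$

Different blocks contain independent site energies, so each factor can be averaged separately.

To count each monomial once, we take $Y$ to be its full set of minimal cuts. Accordingly, keep in $\overline{F_\ell}$ only the monomials with no minimal internal cut, set $a_x=b_x=t$, and divide by $t^{2(\ell-1)}$. Call the result $K_\ell$. Define $\tilde K_\ell$ in the same way from $\overline{G_\ell(s)\otimes G_\ell(s^*)}$. The Cauchy and Schwarz estimates give

$$
\|K_\ell\|,\ \|\tilde K_\ell\|\le C(Ct^2)^{\ell-1},\qquad\|K_1-K^0\|\le Ct,\qquad\|\tilde K_1\|\le\lambda'+C(t+|s|). \tag{19}
$$

The first bound also holds in Hilbert-Schmidt norm, with an extra factor $M$. For the last bound, note that at $t=s=0$ the operator $\tilde K_1$ is diagonal, with entries $\overline{G_i(\omega)G_j(\omega')}$ of modulus at most $\lambda'$.

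The sum over $Y$ of the first term of (18) is $t^{2L}\mathcal S[K]$, where

$$
\mathcal S[K]=\sum_{n\ge2}\frac Ln\sum_{\ell_1+\dots+\ell_n=L}\operatorname{Tr}(K_{\ell_n}\cdots K_{\ell_1}).
$$

Applying the same decomposition to the product $|X_1(s)|^2=X_1(s)X_1(s^*)$, we obtain

$$
\overline{X_2(0)}=t^{2L}\big(\mathcal S[K]-\tfrac12\mathcal S[\tilde K]_{s=0}\big)+R,\qquad\overline{|X_1(s)|^2}=t^{2L}\mathcal S[\tilde K]+R', \tag{20}
$$

with $|R|,|R'|\le CS^2L(Ct)^{4L-2}$.

The operators $K_\ell$ have an important symmetry. Let $J$ be multiplication by the product of the sublattice signs of $y_1$ and $y_2$. The staggered particle-hole transformation reverses every hop and sends $w\to-w$. Reflecting the block restores the direction of the longitudinal hops and exchanges the two ends. The combined map preserves the disorder distribution and the set of retained monomials, and it exchanges the primed and unprimed arguments in (3), up to the signs $J$. Thus $K_\ell^{\mathsf T}=JK_\ell J$ at $s=0$. The kernels are real, so

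$$
JK_\ell\ \text{ is self-adjoint for every }\ell. \tag{21}
$$

The operator $K^0$ commutes with $J$, so it is itself self-adjoint. It is a direct sum of copies of at most three compact operators, corresponding to the same site, the same cell and different cells. Its spectrum is therefore independent of $L$ and accumulates only at zero. By (11), we can choose $\lambda_*\in(\Lambda',\Lambda)$ such that no eigenvalue has modulus in $[\lambda_*,\Lambda)$. We call a quantity *negligible* if it is $O\big(L^C(t^2\lambda_*)^L\big)$. For small $t$, the remainders $R$, $R'$ and $\varepsilon^3$ are negligible.

To evaluate $\mathcal S[K]$, let $P(\zeta)=\sum_\ell\zeta^\ell K_\ell$, and let $\mathcal D(\zeta)=\det_2(1-P(\zeta))$ be the regularized determinant [17]. It is analytic, it vanishes exactly where $1-P$ is not invertible, and near $\zeta=0$ it satisfies $-\ln\mathcal D=\sum_{n\ge2}\operatorname{Tr}P^n/n$. Hence $\mathcal S[K]$ is the coefficient of $\zeta^{L-1}$ in

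$$
-\mathcal D'/\mathcal D=\operatorname{Tr}\big[(1-P)^{-1}PP'\big].
$$

For $|\zeta|\le1/\lambda_*$, Eq. (19) gives $P(\zeta)/\zeta=K^0+O(t)$. On the circle $|\zeta|=1/\lambda_*$, the inverse $(1-P)^{-1}$ is thus uniformly bounded for small $t$, and $|\mathcal D'/\mathcal D|\le CM^2$. The residue theorem yields

$$
\mathcal S[K]=\sum_k\zeta_k^{-L}+O(M^2\lambda_*^L), \tag{22}
$$

where the $\zeta_k$ are the zeros of $\mathcal D$ inside the circle, counted with multiplicity. No zero crosses the circle when $P$ is deformed linearly into $\zeta K^0$. The number of zeros therefore equals the total multiplicity of $\pm\Lambda$ in $K^0$, which lies between 1 and $CM$.

These zeros are real. Let $(1-P(\zeta_k))\psi=0$ with $\|\psi\|=1$. Then $\|(\zeta_k^{-1}-K^0)\psi\|\le Ct$. Since $K^0$ is self-adjoint and $|\zeta_k^{-1}|>\lambda_*$, the number $\zeta_k^{-1}$ lies within $Ct$ of $\pm\Lambda$, and $\psi$ lies within $Ct$ of the corresponding eigenspace. By (11), both particles occupy the same site in that eigenspace, so $J=1$ there. Hence $(\psi,J\psi)\ge\frac12$. Using (19), (21) and $|\operatorname{Im}\zeta^n|\le n|\zeta|^{n-1}|\operatorname{Im}\zeta|$, we find

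$$
0=\operatorname{Im}\Big(\psi,\,J\Big[\zeta_k^{-1}-\sum_\ell\zeta_k^{\ell-1}K_\ell\Big]\psi\Big)=-\operatorname{Im}\zeta_k\left[\frac{(\psi,J\psi)}{|\zeta_k|^2}+O(t^2)\right].
$$

The last bracket is positive for small $t$, so $\operatorname{Im}\zeta_k=0$. As $L$ is even, every term of the sum in (22) is positive and lies between $(\Lambda-Ct)^L$ and $(\Lambda+Ct)^L$. No cancellation can occur.

For $\tilde K$, fix $\delta>0$ so small that, for $|s|\le2\delta$ and small $t$, the last bound in (19) stays a fixed distance below $\lambda_*$. The corresponding determinant then has no zero in the disk, and $\mathcal S[\tilde K]=O(M^2\lambda_*^L)$. By (20),

$$
\overline{X_2(0)}=t^{2L}\sum_k\zeta_k^{-L}+\text{negligible}.
$$

Powers of $L$ are absorbed by enlarging $C$ once $L\ge L_0(t)$. This proves (5) for open cylinders. Without interaction, $\|K^0\|\le\lambda'=\lambda_0$. Taking $\lambda_*=\lambda_0+\eta/2$, neither determinant has a zero in the disk, and (6) follows. In both cases, Cauchy's formula on the circle $|s|=2\delta$ and (20) also show that

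$$
\overline{\sup_{|s|\le\delta}|X_1(s)|^2}\quad\text{is negligible}. \tag{23}
$$

We finish with isolated cylinders. For real $\sigma$, $(\ln z)''(\sigma)$ is the variance of the particle number in a cell, and it is bounded below. By (15), for $\delta$ and $t$ small, we have $X_0''(\sigma)\ge cS$ on $[-\delta,\delta]$, and the derivatives of $X_0$ are $O(S)$. Call $N$ *typical* if $N=X_0'(\sigma)$ for some $|\sigma|\le\delta/2$. The Chernoff bound with tilts $\pm\delta/2$ shows that the atypical $N$ have total probability at most $Ce^{-cS}$. For typical $N$, we write

$$
Z_N(\varphi)=e^{-\sigma N}\int_{-\pi}^{\pi}\frac{d\theta}{2\pi}\,e^{-i\theta N}Z(\varphi,\sigma+i\theta).
$$

For $|\theta|\ge\delta/2$, each cell satisfies $|z(\sigma+i\theta)|\le\kappa z(\sigma)$ with a fixed $\kappa<1$. Summing over the set of cells touched by hops, and using the weight bound given above, we get

$$
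|Z(\varphi,\sigma+i\theta)|\le\prod_{\rm cells}(\kappa+C\sqrt t)\,z(\sigma)\le e^{X_0(\sigma)-cS}
$$

for small $t$. For $|\theta|\le\delta/2$, define

$$
\varrho(\theta)=e^{X_0(\sigma+i\theta)-X_0(\sigma)-i\theta N}=e^{-X_0''(\sigma)\theta^2/2+O(S|\theta|^3)}.
$$

It obeys $|\varrho|\le e^{-cS\theta^2}$, and by Laplace's method both $|\int\varrho|$ and $\int|\varrho|$ are of order $S^{-1/2}$. The average $\mathsf E_Nf=\int\varrho\,f(\sigma+i\theta)\big/\!\int\varrho$ therefore satisfies $|\mathsf E_Nf|\le C\sup_{|s|\le\delta}|f|$. Since $S\ge L^2$, we have $S^{1/2}e^{-cS}\le\varepsilon^3$ for large $L$. Up to a factor independent of $\varphi$,

$$
Z_N(\varphi)\propto\mathsf E_N\exp\Big(\sum_{m\ne0}X_me^{im\varphi}\Big)+O(\varepsilon^3).
$$

Expanding to second order with (16) gives

$$
[\ln Z_N]_2=\frac{[Z_N]_2}{Z_N(0)}-\tfrac12(\mathsf E_NX_1)^2+O(\varepsilon^3). \tag{24}
$$

For any $N$ and $|\varphi|\le\pi$, we have $|\ln Z_N(\varphi)-\ln Z_N(0)|\le\beta\|H(\varphi)-H(0)\|\le CM$. The atypical $N$ thus contribute at most $e^{CM-cS}=O(\varepsilon^3)$ to the $p_N$-averages of $[\ln Z_N]_2$ and of $[Z_N]_2/Z_N(0)$. The second of these averages is exactly $[Z]_2/Z(0)$, which equals $X_2(0)+\frac12X_1(0)^2+O(\varepsilon^3)$. Hence

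$$
\Big|\sum_Np_N[\ln Z_N]_2-X_2(0)\Big|\le C\sup_{|s|\le\delta}|X_1(s)|^2+C\varepsilon^3 .
$$

By (23), the disorder average of the right side is negligible. Isolated and open cylinders therefore obey the same bounds, and the proof of (A) is complete.

The proof also shows why a finite order in the interaction is not enough. The derivation of (6) for open cylinders uses only norm estimates, so it remains valid for complex $U$ in a small disk independent of $L$. By Cauchy's estimate, every Taylor coefficient of $\overline{I_2}$ in $U$, including the first-order Hartree-Fock term, is $O\big([t^2(\lambda_0+\eta)]^L\big)$. Whenever $\Lambda>\lambda_0$ and $t$ is small, the exact current exceeds every finite-order truncation by a factor exponential in $L$.

In conclusion, the contrast found numerically in Ref. [9] has an exact counterpart in every dimension $d\ge2$, and it grows exponentially with the circumference. The same repulsion (2) multiplies the pair propagation factor per slice by $1/\ln2$ when it couples spin partners, and by $1-V/W$ when it couples spinless neighbors. The controlling quantity is the density of addition energies at the Fermi level. The current of long cylinders is diamagnetic although the interaction is repulsive, so a diamagnetic average current does not by itself imply an attraction.

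The proof is restricted to half filling and to hopping small compared with the temperature, where the current itself is exponentially small. It does not account for the magnitude measured in metal rings. The diffusive regime, and spinless fermions with repulsion on every bond, remain open.
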